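\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\1{{\mathbf 1}}
\def\o{\omega}
\def\g{\gamma}
\def\e{\epsilon}
\def\L{{\cal L}}
\def\S{{\cal S}}
\def\ce{{\cal E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\title{On the annealed return probability for random conductances
with a polynomial tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fontes and Mathieu that the annealed
return probability of their random conductance model on $\Z^d$, $d\geq2$, is
$t^{-(\g\wedge d/2)+o(1)}$, where $\g$ is the tail exponent of the conductances
at $0$. No percolation or eigenvalue estimates are needed, and the bounds are
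sharp up to constants unless $d=2$ and $\g=1$. The same tool gives the
convergence times on a torus.
\end{abstract}

\section{Introduction}

This note is about a continuous time walk on $\Z^d$ whose jump rates are random
and have a tail $a^\g$ near $0$. Fontes and Mathieu~\cite{FM} showed that its
annealed return probability decays with exponent $\g\wedge d/2$. They bound the
spectral gap of a box with weighted paths obtained from percolation, pass to the
higher eigenvalues by min-max and order statistics, and conclude with a trace
formula and the Carne--Varopoulos inequality. Our purpose is to prove their
theorem without these steps.

Section~\ref{sec:strip} contains the only estimate on the environment that the
upper bound requires: among a fixed number of parallel segments, one is very
likely to have moderate resistance. Section~\ref{sec:dec} proves the theorem.
There, translation invariance turns this estimate into a differential inequality
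for the annealed return probability itself.

These two sections form a complete proof. The other two are complements and do
not depend on each other. Section~\ref{sec:times} recovers the results
of~\cite{FM} on convergence times in finite volume. Section~\ref{sec:one} treats
$d=1$ and shows that the assumption $d\geq2$, implicit in~\cite{FM}, cannot be
dropped when $\g<1$. The comparison lemma and the quenched return estimate
of~\cite{FM} are neither used nor reproved. All references are given for credit
only.

\section{A resistance lemma for strips}
\label{sec:strip}

Under $\Q$, let $\o(x)$, $x\in\Z^d$, be i.i.d.\ with values in $(0,1]$ and
\[
\Q(\o(0)\leq a)\sim a^\g\quad\mbox{as }a\downarrow0,
\]
for some $\g>0$. We write $\Q[\,\cdot\,]$ for the expectation. A bond is an
unordered pair $b=\{x,y\}$ of nearest neighbors, and its conductance is
$\o(b)=\o(x,y)=\o(x)\wedge\o(y)$. Thus
\begin{equation}
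\label{tail}
\Q(\o(b)\leq a)\leq Ca^\g\ \mbox{ for }a>0,\qquad
\Q[\o(b)^{-s}]<\infty\ \mbox{ for }0<s<\g.
\end{equation}
The positive constants $c,C$ may change from line to line. They depend only on
$d$, $\Q$ and the fixed parameters called $K,s,\beta,\delta,\e$. Until
Section~\ref{sec:one} we assume $d\geq2$.

Let $e_1,\dots,e_d$ be the coordinate vectors, put $e_{d+1}=e_1$, and fix an
integer $K\geq1$. For an integer $m\geq1$, the {\em strip} $\S=\S(x,i,m)$ is the
grid with sites
\[
x+je_i+ke_{i+1},\qquad 0\leq j\leq m,\quad 0\leq k<K.
\]
It has $K$ rows, $m+1$ columns and at most $3Km$ bonds. Let $\partial\S$ be the
set of bonds inside its two end columns, so that $\#\partial\S\leq2K$. The
resistance of a self-avoiding path $\pi$ is $\sum_{b\in\pi}1/\o(b)$. Let $R(\S)$
be the least resistance of such a path in $\S$ joining the end columns.

\begin{lm}
\label{lm:strip}
Let $\rho$ be a pseudometric on the sites, and write $\rho(b)$ for the distance
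between the ends of $b$. Then, for $\S=\S(x,i,m)$,
\begin{equation}
\label{path}
\rho(x,x+me_i)^2\leq 4K\sum_{b\in\partial\S}\rho(b)^2
+2R(\S)\sum_{b\in\S}\o(b)\rho(b)^2.
\end{equation}
Moreover, for $0<s<1\wedge\g$ and all $r>0$,
\begin{equation}
\label{rows}
\Q(R(\S)>r)\leq C(mr^{-s})^K.
\end{equation}
\end{lm}

\noindent{\bf Proof.} Let $\pi$ attain $R(\S)$. Go from $x$ to $x+me_i$ along the
first column, then $\pi$, then the last column. This gives
$\rho(x,x+me_i)\leq\sum_{b\in\partial\S}\rho(b)+\sum_{b\in\pi}\rho(b)$,
and~(\ref{path}) follows by Cauchy--Schwarz.

Since $s<1$, the $s$-th power of the resistance of a row is at most the sum of
$\o(b)^{-s}$ over that row, whose mean is $Cm$. By Markov's inequality the
resistance exceeds $r$ with probability at most $Cmr^{-s}$. The $K$ rows have no
site in common, so they are independent. $\Box$

\begin{rmk}
Strips of fixed width, with their ends treated separately, come
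from~\cite{FM}, where they are crossed by paths that avoid small values of $\o$.
For the return probability, the best straight row will be enough. Taking the best
of several independent paths is familiar from first passage
percolation~\cite{CD}, and is applied to conductances between neighboring sites
in~\cite{ADS,FHS}.
\end{rmk}

\section{The annealed return probability}
\label{sec:dec}

Under $\P^\o$, let $X_t$ be the Markov chain started at $0$ with generator
\[
\L^\o f(x)=\sum_{y\sim x}\o(x,y)\,[f(y)-f(x)].
\]
This operator is bounded and self-adjoint on $\ell^2(\Z^d)$, and
\[
\ce(f):=\langle f,-\L^\o f\rangle=\sum_{b=\{x,y\}}\o(b)\,(f(x)-f(y))^2.
\]
Let $p_t(x,y)$ be the symmetric kernel of $P_t=e^{t\L^\o}$. The annealed return
probability is $\Q.\P^\o[X_t=0]=\Q[p_t(0,0)]$. The limit~(\ref{lim}) below is
Theorem~4.3 of~\cite{FM}.

\begin{theo}
\label{t}
For all $d\geq2$ and $\g>0$,
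\begin{equation}
\label{lim}
\lim_{t\to\infty}\frac{\log\Q.\P^\o[X_t=0]}{\log t}=-\left(\frac d2\wedge\g\right).
\end{equation}
More precisely, if $0<\beta<d/2$ and $\beta\leq\g$, then for all $t\geq1$
\begin{align}
\label{up}
\Q.\P^\o[X_t=0]&\leq Ct^{-\beta},\\
\label{low}
\Q.\P^\o[X_t=0]&\geq c\,(t^{-\g}\vee t^{-d/2}).
\end{align}
\end{theo}

\begin{rmk}
When $\g<d/2$ we may take $\beta=\g$, so the order is exactly $t^{-\g}$. For
$\g\geq d/2$, see Remark~\ref{sharp}.
\end{rmk}

\begin{rmk}
The last step of the proof is Nash's~\cite{N}. The steps before it adapt
arguments known for groups and transitive graphs: comparison of a function with
its translates, as in Coulhon and Saloff-Coste~\cite{CS}, and embedding of the
graph in Hilbert space by a function of the generator, as in Lyons and Oveis
Gharan~\cite{LO}. Stationarity takes the place of transitivity, much as in the
annealed gradient estimates of Delmotte and Deuschel~\cite{DD}.
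\end{rmk}

\begin{rmk}
Nash's method is applied to degenerate conductances in~\cite{MO,ACSY}, through
inequalities that hold in each fixed environment. This gives bounds of order
$t^{-d/2}$, under moment assumptions which exclude $\g\leq d/2$ here. Quenched
bounds for i.i.d.\ bond conductances with a polynomial tail are obtained by
percolation methods in~\cite{B,BKM}.
\end{rmk}

\subsection{Two identities}

Put $h(t)=\Q[p_{2t}(0,0)]\in(0,1]$. For fixed $t$, let $\rho(x,y)$ be the
$\ell^2$ distance between $p_t(x,\cdot)$ and $p_t(y,\cdot)$. By symmetry and the
semigroup property,
\begin{equation}
\label{rho}
\rho(x,y)^2=p_{2t}(x,x)+p_{2t}(y,y)-2p_{2t}(x,y)\leq2.
\end{equation}
Since $\Q$ is translation invariant, taking expectations gives
\begin{equation}
\label{id1}
h(t)=\Q[p_{2t}(x,y)]+\tfrac12\,\Q[\rho(x,y)^2].
\end{equation}
The time derivative of $p_{2t}(0,0)$ is uniformly bounded, so we may
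differentiate under the expectation:
\[
-h'(t)=2\sum_{y\sim0}\Q\big[\o(0,y)\,(p_{2t}(0,0)-p_{2t}(y,0))\big].
\]
Translate the term $y=-e_i$ by $e_i$ and add it to the term $y=e_i$.
By~(\ref{rho}),
\begin{equation}
\label{id2}
-h'(t)=2\sum_{i=1}^d\Q[\o(0,e_i)\,\rho(0,e_i)^2].
\end{equation}
In particular $h'\leq0$, and $\Q[\o(b)\rho(b)^2]\leq|h'(t)|$ for every bond $b$.

\subsection{Proof of~(\ref{up})}

Choose $s\in(0,1\wedge\g)$ such that
\[
\delta:=s-(1+s)\beta/d>0.
\]
This is possible because the inequality holds at $s=1\wedge\g$. Indeed, for
$\g\geq1$ it says that $\beta<d/2$, and for $\g<1$ it follows from
$\beta\leq\g$ and $1+\g<2\leq d$. Take $K=\lceil\beta/\delta\rceil$.

Let $T\geq1$ be arbitrary, set $n=T^{\beta/d}$, and consider a strip
$\S=\S(x,i,m)$ with $m\leq n$. By~(\ref{rows}),
\begin{equation}
\label{rare}
\Q(R(\S)>T/n)\leq C(n^{1+s}T^{-s})^K=CT^{-\delta K}\leq CT^{-\beta}.
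\end{equation}
For any bond, (\ref{rho}) gives
$\rho(b)^2\leq T\o(b)\rho(b)^2+2\cdot\1_{\{\o(b)<1/T\}}$. Hence,
by~(\ref{id2}) and~(\ref{tail}),
\[
\Q[\rho(b)^2]\leq T|h'(t)|+CT^{-\g}.
\]
Now use~(\ref{path}) on the event $R(\S)\leq T/n$, and $\rho^2\leq2$ on its
complement:
\begin{align}
\nonumber
\Q[\rho(x,x+me_i)^2]
&\leq 8K^2\big(T|h'(t)|+CT^{-\g}\big)+\frac{2T}n\,3Km\,|h'(t)|+CT^{-\beta}\\
\label{segment}
&\leq C\big(T|h'(t)|+T^{-\beta}\big).
\end{align}

The box $[0,n]^d$ has at least $n^d=T^\beta$ sites, and $\sum_zp_{2t}(0,z)=1$. So
some site $z$ of the box has $\Q[p_{2t}(0,z)]\leq T^{-\beta}$. It is joined to
$0$ by at most $d$ coordinate segments of length at most $n$. From~(\ref{id1})
for the pair $0,z$, the triangle inequality and~(\ref{segment}), we get
\[
h(t)\leq C_0\big(T|h'(t)|+T^{-\beta}\big)\qquad\mbox{for all }t>0,\ T\geq1,
\]
with a constant $C_0\geq1$. The choice $T=(2C_0/h(t))^{1/\beta}$ yields
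$-h'\geq c\,h^{1+1/\beta}$, that is, $(h^{-1/\beta})'\geq c/\beta$. Integrating,
$h(t)\leq Ct^{-\beta}$. $\Box$

\subsection{Proof of~(\ref{low})}

As noted in~\cite{FM}, the walk makes no jump before time $t$ with probability at
least $e^{-2dt\o(0)}$. Therefore
$\Q[p_t(0,0)]\geq e^{-2d}\,\Q(\o(0)\leq1/t)\geq ct^{-\g}$.

For the other bound, let $f(x)=(2n-|x|_\infty)^+$ with $n$ a positive integer.
Then $\|f\|_2^2\geq n^{d+2}$, $\|f\|_1\leq Cn^{d+1}$ and, since $\o\leq1$,
$\ce(f)\leq C_1n^d$. By~(\ref{id1}), $\Q[p_{2t}(x,y)]\leq h(t)$ for all $x,y$.
Together with $e^{-u}\geq1-u$ and the spectral theorem, this gives
\[
h(t)\,\|f\|_1^2\geq\Q[\langle f,P_{2t}f\rangle]
\geq\|f\|_2^2-2t\,\Q[\ce(f)]\geq n^d(n^2-2C_1t).
\]
With $n=\lceil2\sqrt{C_1t}\,\rceil$ we obtain $h(t)\geq cn^{-d}\geq ct^{-d/2}$
for $t\geq1/2$. This proves~(\ref{low}). Letting $\beta\uparrow\g\wedge d/2$
in~(\ref{up}) then gives~(\ref{lim}), and Theorem~\ref{t} is proved. $\Box$

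\begin{rmk}
\label{sharp}
If $\g\geq d/2$ and $\g>1$, then~(\ref{up}) also holds with $\beta=d/2$, for
which $n=\sqrt T$. To see this, take $1<s<2\wedge\g$. The resistance of a row is
at most $2\Sigma$, where $\Sigma$ is a sum of at most $2n$ independent copies of
$\xi=1/\o(0)$. Truncation at $n$ and Chebyshev's inequality give
\[
\Q\big(\Sigma>(2\Q[\xi]+1)n\big)\leq2n\,\Q(\xi>n)+\frac2n\,\Q[\xi^2;\,\xi\leq n]
\leq2n^{1-s}\,\Q[\xi^s].
\]
So, for $K\geq d/(s-1)$, we have $\Q(R(\S)>CT/n)\leq CT^{-d/2}$. This
replaces~(\ref{rare}), and the rest of the proof is the same. Thus the decay is
determined up to constants except when $d=2$ and $\g=1$.
\end{rmk}

\section{Convergence times on the torus}
\label{sec:times}

Let $S_N=\{0,\dots,N-1\}^d$ with periodic bonds, and let $\eta_N$ be the uniform
law on it. In this section $P_t$ is the semigroup of the walk on $S_N$ with rates
$\o(x)\wedge\o(y)$, $\Var$ is the variance under $\eta_N$, and
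$\ce_N(f)=N^{-d}\sum_{b=\{x,y\}}\o(b)|f(x)-f(y)|^2$. Following~\cite{FM}, set
\begin{align*}
T_1&=\inf\Big\{t\geq0:\sup_{|f|\leq1}\|P_tf-\eta_N(f)\|_\infty\leq\e\Big\},\\
T_2&=\inf\Big\{t\geq0:\sup_{|f|,|g|\leq1}|\eta_N(fP_tg)-\eta_N(f)\eta_N(g)|\leq\e\Big\}.
\end{align*}
The next statement contains the two theorems of Section~3 of~\cite{FM}.

\begin{theo}
\label{t:times}
Let $d\geq2$ and $\g>0$. Then $\Q$-a.s.
\begin{align}
\label{t1}
\lim_{N\to\infty}\frac{\log T_1}{\log N}&=2\vee\frac d\g&&\mbox{if }0<\e<1,\\
\label{t2}
\lim_{N\to\infty}\frac{\log T_2}{\log N}&=2&&\mbox{if }0<\e<1/2.
\end{align}
In the second case, $T_2\geq cN^2$ for every $\o$ and every $N\geq3$.
\end{theo}

We will use the fact that, for $0<\delta<d/\g$, a.s.\ for large $N$,
\begin{equation}
\label{min}
N^{-d/\g-\delta}\leq\min_{S_N}\o\leq N^{-d/\g+\delta}.
\end{equation}
Both bounds follow from the Borel--Cantelli lemma. For the first,
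$\Q(\o(x)<|x|_\infty^{-d/\g-\delta})$ is summable over $x\neq0$. The second
fails with probability at most $\exp(-cN^{\g\delta})$.

\subsection{Proof of the lower bounds}

Let $\phi(x)=\exp(2\pi\mathrm{i}x_1/N)$. Then $\eta_N(\phi)=0$ and
\[
\eta_N(\bar\phi\,P_t\phi)\geq1-t\,\ce_N(\phi)\geq1-4\pi^2t/N^2=:\kappa.
\]
One of $f=\mathrm{Re}\,\phi$ and $f=\mathrm{Im}\,\phi$ therefore has
$\eta_N(fP_tf)\geq\kappa/2$, whence $T_2\geq(1-2\e)N^2/(4\pi^2)$. Also
$|P_t\phi(x)|\geq\kappa$ for some $x$. Testing with $\mathrm{Re}(\zeta\phi)$ for a
suitable $|\zeta|=1$ gives $T_1\geq(1-\e)N^2/(4\pi^2)$.

Finally, $P_t\1_x(x)-\eta_N(\1_x)\geq e^{-2dt\o(x)}-N^{-d}$ for every $x$. So
$T_1\geq c/\min_{S_N}\o$ for large $N$, and~(\ref{min}) applies. $\Box$

\subsection{Proof of the upper bounds}

For $N>K$ and $m<N$, the sites of a strip are distinct in $S_N$, so
Lemma~\ref{lm:strip} holds there. Given $a,r>0$, call a strip {\em regular} if
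$R(\S)\leq r$ and $\o\geq a$ on its end columns. Suppose that, for each $i$ and
$m$, the strip $\S(x,i,m)$ is regular for all but a fraction $\theta$ of the sites
$x$. Then
\begin{align}
\nonumber
\Var(f)&\leq\frac{d^2}2\max_{i,m}N^{-d}\sum_x(f(x+me_i)-f(x))^2\\
\label{poinc}
&\leq C(a^{-1}+Nr)\,\ce_N(f)+C\theta\,\|f\|_\infty^2.
\end{align}
For the first line, write $2\Var(f)=N^{-2d}\sum_{x,z}(f(x+z)-f(x))^2$ and change
one coordinate at a time. For the second, sum~(\ref{path}) over the regular
strips, with $\rho(x,y)=|f(x)-f(y)|$. As $x$ varies, a given bond lies in at most
$3Km$ of the strips and in at most $2K$ of the sets $\partial\S$.

\medskip

\noindent{\bf Proof of~(\ref{t1}).} Take $0<s<1\wedge\g$, $a=N^{-d/\g-\delta}$
and $r=N^{(1+\delta)/s}$. By~(\ref{rows}), the probability that some strip has
$R(\S)>r$ is at most $CN^{d+1-\delta K}$, which is summable if $K$ is large. In
view of~(\ref{min}), a.s.\ for large $N$ we may take $\theta=0$ in~(\ref{poinc}).
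The inverse spectral gap $\tau$ then satisfies
\[
\tau\leq C\big(N^{d/\g+\delta}+N^{1+(1+\delta)/s}\big).
\]
For $|f|\leq1$ we have
$\|P_tf-\eta_N(f)\|_\infty^2\leq N^d\Var(P_tf)\leq N^de^{-2t/\tau}$, so
$T_1\leq C\tau\log N$. Let $\delta\downarrow0$ and $s\uparrow1\wedge\g$, and
observe that $1+1/(1\wedge\g)\leq2\vee d/\g$ since $d\geq2$. $\Box$

\medskip

\noindent{\bf Proof of~(\ref{t2}).} Here paths are allowed to change rows. Take
$a=N^{-\delta}$ and call $x$ bad if $\o(x)<a$. The probability that some
$K\times K$ square $\S(x,i,K-1)$ has at least $K$ bad sites is at most
$CN^{d-\g\delta K}$. So, if $K$ is large, a.s.\ no square does for large $N$.

Consider a strip with no bad site in its end columns, and in it a maximal run of
consecutive columns that each contain a bad site. The run has fewer than $K$
columns, so it lies in a square and has fewer than $K$ bad sites. One of its rows
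is therefore free of bad sites, and joins the two adjacent columns, which have
none. It follows that the strip can be crossed without visiting a bad site, and
so it is regular with $r=3KN^{1+\delta}$.

Thus~(\ref{poinc}) holds with $\theta=2K\eta_N(\o<N^{-\delta})$. This tends to
$0$ a.s., by the law of large numbers for $\eta_N(\o<\alpha)$ with $\alpha$ fixed
and arbitrarily small. For $|g|\leq1$ we have $|P_tg|\leq1$ and, by the spectral
theorem, $\ce_N(P_tg)\leq1/t$. At $t=N^{2+2\delta}$, for $|f|\leq1$,
\[
|\eta_N(fP_tg)-\eta_N(f)\eta_N(g)|^2\leq\Var(P_tg)\leq C(N^{-\delta}+\theta)\to0.
\]
Hence $T_2\leq N^{2+2\delta}$ for large $N$. $\Box$

\begin{rmk}
As in~\cite{FM}, $T_1$ is controlled by the spectral gap and $T_2$ by a
Poincar\'e inequality involving $\|f\|_\infty$. The row count above replaces the
isoperimetric estimates on percolation clusters used there.
\end{rmk}

\section{The return probability in dimension one}
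\label{sec:one}

On $\Z$ there are no parallel rows, and the walk is subdiffusive for $\g<1$, as
found by Kawazu and Kesten~\cite{KK}. The following proposition shows that, for
$d=1$, formula~(\ref{lim}) holds exactly when $\g\geq1$. Its upper bound is the
usual resistance argument, see~\cite{BCK}.

\begin{prop}
If $d=1$, then
\[
\lim_{t\to\infty}\frac{\log\Q.\P^\o[X_t=0]}{\log t}
=-\left(\frac12\wedge\frac\g{1+\g}\right).
\]
\end{prop}

\noindent{\bf Proof.} Let $u=p_t(0,\cdot)$. Since
$\lambda e^{-2\lambda t}\leq e^{-\lambda t}/t$, we have $\ce(u)\leq u(0)/t$. For
real $n\geq1$, let $R_n$ be the resistance of $[0,n]\cap\Z$. Some site of this
interval has $u\leq1/n$, so $u(0)\leq1/n+\sqrt{R_nu(0)/t}$ by Cauchy--Schwarz.
Hence $u(0)\leq2/n+R_n/t$. For $0<s<1\wedge\g$, the estimate on a single row in
the proof of Lemma~\ref{lm:strip} gives
\[
\Q(u(0)>3/n)\leq\Q(R_n>t/n)\leq Cn^{1+s}t^{-s}.
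\]
Therefore $\Q[u(0)]\leq\int_0^1(1\wedge Cv^{-1-s}t^{-s})\,dv\leq Ct^{-s/(1+s)}$.
Letting $s\uparrow1\wedge\g$ gives the upper bound.

The proofs of~(\ref{id1}) and~(\ref{low}) are valid for $d=1$, so it remains to
show that $h(t)\geq c/n$ for $n=\lceil t^{\g/(1+\g)}\rceil$ and $t\geq1$. Put
$a=n/(4t)$. Then $n\,\Q(\o(0)\leq a)\geq c$. So, with probability at least $c$,
each of $[-2n,-n]$ and $[n,2n]$ contains a site where $\o\leq a$. If $f$ is the
indicator of the closed interval between two such sites, then
\[
\sum_{|x|,|y|\leq2n}p_{2t}(x,y)\geq\langle f,P_{2t}f\rangle
\geq\|f\|_2^2-2t\,\ce(f)\geq2n-4ta=n.
\]
Taking expectations and using~(\ref{id1}), we get $(4n+1)^2h(t)\geq cn$. $\Box$

\end{document}
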